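# The perfect matching threshold of the preferential attachment graph, and Hamilton cycles with five edges per vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the preferential attachment graph with $m$ edges per vertex asymptotically almost surely has a perfect matching if and only if $m\ge4$. It is asymptotically almost surely Hamiltonian for $m\ge5$ and non-Hamiltonian for $m\le3$. The previous sufficient conditions were $m\ge1253$ and $m\ge29500$. We also improve both known bounds for uniform attachment.

## 1. Introduction

In the Bollobás–Riordan graph $G_1^N$, vertex $i$ sends one edge. It goes to $j<i$ with probability $\deg(j)/(2i-1)$ and is a loop with probability $1/(2i-1)$. The *preferential attachment graph* $G_m^n$ is obtained from $G_1^{mn}$ by merging consecutive blocks of $m$ vertices. In the *uniform attachment graph* $U_m^n$, each $v\ge2$ sends $m$ edges to independent uniform vertices of $[v-1]$, and vertex 1 has $m$ loops. Throughout, $m$ is fixed, a perfect matching has $\lfloor n/2\rfloor$ edges, and a.a.s. means with probability tending to 1.

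**Previous results.** Frieze, Pérez-Giménez, Prałat and Reiniger [9] proved that $G_m^n$ a.a.s. has a perfect matching for $m\ge1253$ (1260 in the preprint) and a Hamilton cycle for $m\ge29500$. They showed that it a.a.s. has neither for $m\le2$, and asked whether $G_3^n$ is Hamiltonian. To my knowledge these bounds have not been improved. For $U_m^n$, Acan [1] improved their bounds of 159 and 3214 to $m\ge5$ for perfect matchings and $m\ge13$ for Hamilton cycles.

**Theorem 1.** *The following hold a.a.s.*

1. *$G_m^n$ has a perfect matching if $m\ge4$, and a Hamilton cycle if $m\ge5$.*
2. *Every matching of $G_3^n$ has at most $0.498n$ edges. In particular, $G_3^n$ has no perfect matching and no Hamilton cycle.*
3. *$U_m^n$ has a perfect matching if $m\ge3$, and a Hamilton cycle if $m\ge4$.*

Thus the perfect matching threshold for $G_m^n$ is exactly 4, and the question about $G_3^n$ has a negative answer. Together with the negative results in [1, 9], this leaves three cases, which I do not settle: Hamiltonicity of $G_4^n$ and of $U_3^n$, and perfect matchings in $U_2^n$.

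**Method.** We randomly reduce the vertex capacities in a flow problem and follow its value as vertices arrive. The value is controlled by any supersolution of a first-order differential equation (§3), and we exhibit supersolutions (§4). This shows that deleting an edge at about $\varepsilon n$ random vertices leaves a graph within $o(\varepsilon)n$ edges of the desired structure. Expansion and boosters then finish the proof (§§5–6). Part 2 is proved in §7.

Acan [1] also tracks matchings one vertex at a time. Our argument draws on the cavity method for matchings [5, 12], the Aizenman–Sims–Starr scheme [2], and the Hamilton–Jacobi approach to mean-field models [10]. Lemma 3 plays the role of the pinning lemma in [6]. No results from these papers are needed.

## 2. Set-up

We use the pairing representation of $G_m^n$ from [3], rescaled. Let $\Gamma_0=0$, and let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate 1. Put
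$$S_v=\sqrt{\Gamma_{mv}/m},\qquad w_v=S_v-S_{v-1},\qquad W_v=S_v^2-S_{v-1}^2,\qquad \gamma=\tfrac12 .$$
For its $j$th edge, $v$ independently picks a uniform point of $\big(0,\sqrt{\Gamma_{m(v-1)+j}/m}\,\big)$. The edge goes to the vertex $u$ for which $(S_{u-1},S_u]$ contains that point. The $W_v$ are independent copies of $W$, the mean of $m$ independent standard exponentials, and $w_v=W_v/(S_v+S_{v-1})$.

For $U_m^n$ put $S_v=v$, $w_v=W_v=W=1$ and $\gamma=1$. "Given the weights" means given $(\Gamma_i)$, and is vacuous for $U_m^n$. In both models the edges are independent given the weights, and almost surely
$$S_t\sim t^\gamma,\qquad w_t\sim\gamma t^{\gamma-1}W_t. \tag{1}$$
Let $\mu_t(u)=w_u/S_t$, a probability measure on $[t]$.

We treat four cases.

| Case | Graph | $k$ | $c$ | Target |
|---|---|---|---|---|
| P1 | $G_4^n$ | 4 | 1 | perfect matching |
| P2 | $G_m^n$, $m\ge5$ | 5 | 2 | Hamilton cycle |
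| U1 | $U_m^n$, $m\ge3$ | 3 | 1 | perfect matching |
| U2 | $U_m^n$, $m\ge4$ | 4 | 2 | Hamilton cycle |

Keep only the first $k$ edges sent by each vertex. Mark each vertex independently with probability $\varepsilon$, and delete a uniformly chosen one of the $k$ edges sent by each marked vertex. Call the result $G_\varepsilon$. Let $\operatorname{def}(G)$ be the least number of edges whose addition gives $G$ the target structure. We must show that $\operatorname{def}(G_0)=0$ a.a.s.

We also use a loopless version of $G_\varepsilon$. Delete the loops at 1, and redirect each loop at $v\ge2$ to an independent sample from $\mu_{v-1}$. Let $H_t$ be the resulting graph on $[t]$. Given the weights and marks, the edges sent by $v$ now have independent heads with law $\mu_{v-1}$. Given the weights, the expected number of altered edges is at most $k\sum_{v\le n}w_v/S_v=O(\log n)$.

## 3. A comparison principle

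With independent Poisson and binomial variables, set
$$\psi_j(\lambda,y)=\mathbb E\,\big(c-\mathrm{Po}(\lambda)-\mathrm{Bin}(j,y)\big)_+ .$$
This function is nonincreasing, convex and Lipschitz in each variable separately, and $\lambda\,\partial_\lambda\psi_j$ is bounded. Define $\chi=k(1-\gamma)/\gamma$ and
$$\Psi(a,y)=\mathbb E\,\psi_k(kaW,y),\qquad \Pi(a,y)=y\,\mathbb P\big(\mathrm{Po}(kaW)+\mathrm{Bin}(k-1,y)<c\big).$$
If $\psi^\varepsilon=(1-\varepsilon)\psi_k+\varepsilon\psi_{k-1}$, then
$$\Psi^\varepsilon(a,y):=\mathbb E\,\psi^\varepsilon(kaW,y)=\Psi(a,y)+\varepsilon\Pi(a,y).$$

**Definition.** A *barrier* is a bounded Lipschitz function $g:[0,\infty)^2\to[0,\infty)$ with $g(0,0)=c$ that satisfies the following outside a null set of points $(a,b)$.

- **(B1)** The numbers $x=-\frac\gamma k\partial_ag$ and $y=-\frac\gamma k\partial_bg$ lie in $[0,1]$, and
$$M:=g+\chi(ax+by)-\Psi(a,y)-\Psi(b,x)\ge0.$$
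- **(B2)** Along every sequence of points with $M\to0$, we have $\Pi(a,y)+\Pi(b,x)\to0$.

**Proposition 2.** *If a barrier exists, then $\limsup_n \mathbb E\operatorname{def}(G_\varepsilon)/n=o(\varepsilon)$ as $\varepsilon\to0$.*

The rest of this section proves Proposition 2. We fix $\varepsilon$ and condition on the weights.

### 3.1 Adding one vertex

Given nonnegative integers $p_v,p'_v$ and sets $X,Y\subseteq[t]$, put
$$\operatorname{val}(X,Y)=\sum_{v\in X}(c-p_v)_++\sum_{v\in Y}(c-p'_v)_+-e(X,Y).$$
Here $e(X,Y)$ counts the orientations of edges of $H_t$ that start in $X$ and end in $Y$. Let $h_t=\max\operatorname{val}$, and let $L(X,Y)=h_t-\operatorname{val}(X,Y)\ge0$. Checking one oriented edge at a time gives
$$L(X\cap X',Y\cup Y')+L(X\cup X',Y\cap Y')\le L(X,Y)+L(X',Y'). \tag{2}$$

**Lemma 3.** *Let $\delta>0$. There are sets $X^*,Y^*\subseteq[t]$, determined by $H_t$ and $(p_v,p_v')_{v\le t}$, with the following properties.*

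*(i) Some pair $(X,Y)$ with $X\subseteq X^*$ has $L\le1/\delta$, and so does some pair with $Y\subseteq Y^*$.*

*(ii) If $p_{t+1},p'_{t+1}$ are fresh independent Poisson variables with means $\lambda,\lambda'$, then the conditional expectation of $h_{t+1}-h_t$ is at most*
$$\psi^\varepsilon(\lambda,\mu_t(Y^*))+\psi^\varepsilon(\lambda',\mu_t(X^*))+O(\delta).$$

*Proof.* Let $R(A)=\min\{L(X,Y):X\cap A=\emptyset\}$. This function is integer-valued and monotone, with $R(\emptyset)=0$. By (2) it is submodular.

Choose an inclusion-maximal maximizer $A$ of $\mu_t(A)-\delta R(A)$, and set $X^*=[t]\setminus A$. Then $R(A)\le1/\delta$. Define $Y^*$ symmetrically. This gives (i).

Since $R(A\cup B)\le R(A)+R(B)$, the choice of $A$ has two consequences: $R(\{u\})\ge1$ for all $u\in X^*$, and $\mu_t(B\cap X^*)\le\delta$ whenever $R(B)\le1$. For $u\in X^*$, submodularity shows that $B_u=\{u':R(\{u,u'\})\le1\}$ has $R(B_u)\le1$. Hence $\mu_t(B_u\cap X^*)\le\delta$.

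Let $u_1,u_2,\dots$ be the heads of the edges sent by $t+1$. With probability $1-O(\delta)$, we have $R(\{u_i,u_j\})\ge2$ whenever $i\ne j$ and $u_i,u_j\in X^*$. On this event every pair $(X,Y)$ satisfies
$$L(X,Y)\ge\min\big(2,\#\{i:u_i\in X^*\setminus X\}\big). \tag{3}$$

Put $\phi(Y)=(c-p_{t+1}-\#\{i:u_i\in Y\})_+$, and define $\phi'(X)$ in the same way using $p'_{t+1}$. Then
$$h_{t+1}-h_t=\max_{X,Y}\,[\phi(Y)+\phi'(X)-L]\le\max_{X,Y}\,[\phi(Y)-L]+\max_{X,Y}\,[\phi'(X)-L].$$
For the inequality, apply (2) with an optimal pair $(X',Y')$, and use that $\phi,\phi'$ are nonincreasing. Since $c\le2$, (3) bounds the last maximum by $\phi'(X^*)$. Symmetrically, the other is at most $\phi(Y^*)$ with probability $1-O(\delta)$. As $0\le h_{t+1}-h_t\le2c$ always, (ii) follows. ∎

### 3.2 Comparison with the barrier

Let the $p_v,p'_v$ be independent Poisson variables with means $\theta w_v$ and $\theta'w_v$, and write $V_t(\theta,\theta')=\mathbb E h_t$. Changing $p_v$, $p_v'$ and the edges sent by $v$ changes $h_t$ by at most $2c$, because removing $v$ from $X$ and $Y$ costs at most $2c$. By the Efron–Stein inequality, uniformly in $\theta,\theta'$,
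$$\operatorname{Var}h_t=O(t). \tag{4}$$

Put
$$\zeta=\operatorname{ess\,sup}\big(\varepsilon\Pi(a,y)+\varepsilon\Pi(b,x)-M\big)_+ .$$
Conditions (B1) and (B2) give $\zeta=o(\varepsilon)$. We claim that, for almost every weight sequence,
$$\limsup_t V_t(0,0)/t\le c+\zeta. \tag{5}$$

**Smoothing.** Fix $\delta>0$. Average $g(a+\delta\xi,b+\delta\xi')$ against a smooth probability density supported in $[0,1]^2$, and call the result $g_\delta$. In this subsection, $x,y$ now denote the scaled derivatives of $g_\delta$. Since $\Psi^\varepsilon$ is Lipschitz in its first variable and convex in its second,
$$\Psi^\varepsilon(a,y)+\Psi^\varepsilon(b,x)\le g_\delta+\chi(ax+by)+\zeta+O(\delta) \tag{6}$$
everywhere. Define
$$\tilde g=g_\delta+\delta\log\big((1+a)(1+b)\big),\qquad \tau_t=\tfrac k\gamma t^{1-\gamma},\qquad \Phi_t(\theta,\theta')=t\,\tilde g(\theta/\tau_t,\theta'/\tau_t),$$
and let $Z_t=\max_{\theta,\theta'\ge0}(V_t-\Phi_t)$. Since $0\le V_t\le2ct$, the maximum is attained with $(\theta,\theta')/\tau_t$ in a compact set independent of $t$.

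Fix an integer $J$ and let $T\to\infty$. Let $(\theta,\theta')=\tau_{T+J}\cdot(a,b)$ attain $Z_{T+J}$, and take $T\le t<T+J$. Differentiating in $t$ gives
$$(\Phi_{t+1}-\Phi_t)(\theta,\theta')\ge g_\delta+\chi(ax+by)-O(\delta)-o(1), \tag{7}$$
where the right side is evaluated at $(a,b)$.

**The sets $X^*$ and $Y^*$ are large.** Let $\Delta=t^{-1/4}$. The time increments of $V$ and $\Phi$ are bounded at both $(\theta,\theta')$ and $(\theta+\Delta\tau_t,\theta')$. Maximality at time $T+J$ therefore gives
$$\begin{aligned}V_t(\theta,\theta')-V_t(\theta+\Delta\tau_t,\theta')&\ge\Phi_t(\theta,\theta')-\Phi_t(\theta+\Delta\tau_t,\theta')-O(J)\\&\ge\tfrac k\gamma t^{3/4}\big(x-O(\delta)-o(1)\big).\end{aligned}$$

Realize this increase of $\theta$ by adding an independent $\mathrm{Po}(\Delta\tau_tw_v)$ variable to each $p_v$. By Lemma 3(i), $h_t$ falls by at most $1/\delta$ plus the total added on $X^*$. Conditionally on the original data, that total is Poisson with mean $\frac k\gamma t^{3/4}(\mu_t(X^*)+o(1))$. Its fluctuations, and those in (4), are $O(t^{1/2})$. So with probability $1-o(1)$,
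$$\mu_t(X^*)\ge x-O(\delta)-o(1),\qquad\text{and likewise}\qquad \mu_t(Y^*)\ge y-O(\delta)-o(1).$$
By (1), $\theta w_{t+1}=(1+o(1))kaW_{t+1}$, and similarly for $\theta'$. Lemma 3(ii) now yields
$$(V_{t+1}-V_t)(\theta,\theta')\le\psi^\varepsilon(kaW_{t+1},y)+\psi^\varepsilon(kbW_{t+1},x)+O(\delta)+o(1). \tag{8}$$

**Summation.** Let $D_T$ be the Kolmogorov distance between the law of $W$ and the empirical law of $W_{T+1},\dots,W_{T+J}$. The function $\psi^\varepsilon$ is monotone in its first variable, with values in $[0,c]$. So (6)–(8) give
$$Z_{T+J}-Z_T\le J\big(\zeta+2cD_T+O(\delta)+o(1)\big).$$
Sum over $T=J,2J,\dots$ and apply the strong law to the i.i.d. variables $D_T$. Since $V_t(0,0)\le Z_t+t(c+O(\delta))$, we obtain
$$\limsup_t V_t(0,0)/t\le c+\zeta+2c\,\mathbb ED_0+O(\delta).$$
By the Glivenko–Cantelli theorem, $\mathbb ED_0\to0$ as $J\to\infty$. Letting $J\to\infty$ and then $\delta\to0$ proves (5).

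### 3.3 Rounding

Take $p=p'=0$. Form a network with a source, a sink, and two copies $v^-,v^+$ of each vertex. There are arcs of capacity $c$ from the source to each $v^-$ and from each $v^+$ to the sink. Each edge $uv$ of $H_n$ gives unit arcs $u^-v^+$ and $v^-u^+$.

The minimum cut is $2cn-h_n$. Take an integral maximum flow and average it over the two arcs of each edge. This gives edge values in $\{0,\frac12,1\}$ with total $cn-h_n/2$ and with sum at most $c$ at each vertex.

Consider a nontrivial component of the graph formed by the edges of value $\frac12$.

- If it has vertices of odd degree, decompose it into trails whose ends are distinct odd vertices, and keep the odd-numbered edges of each trail.
- Otherwise, keep the even-numbered edges of an Euler circuit.

A vertex of degree $d$ in the component keeps at most $\lceil d/2\rceil$ edges. Total value is lost only in the second case, and then at most $\frac12$ is lost.

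Let $N$ be the maximum number of vertex-disjoint cycles in $H_n$, counting double edges as cycles. Adding the edges of value 1, we get a subgraph of maximum degree at most $c$ with at least $cn-h_n/2-N/2$ edges. If $c=2$, delete one edge from each cycle. The resulting paths can be joined into a Hamilton cycle with one new edge per path. For either value of $c$,
$$\operatorname{def}(H_n)\le(h_n-cn)/2+2N.$$

Finally, $\mathbb EN=o(n)$. Indeed, among the vertices with $v\ge\delta n$ and $W_v\le1/\delta$, each edge has any specified head with probability $O_\delta(1/n)$. These vertices therefore span $O_\delta(1)$ cycles of length at most $1/\delta$ in expectation. Hence $\limsup\mathbb EN/n\le2\delta+\mathbb P(W>1/\delta)$ for every $\delta>0$.

By (5), $\limsup\mathbb E\operatorname{def}(G_\varepsilon)/n\le\zeta/2$ given almost every weight sequence. Since $\operatorname{def}\le n$, the reverse Fatou lemma removes the conditioning. This proves Proposition 2. ∎

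## 4. The barriers

### 4.1 A common form for P1, P2 and U1

In these cases we use a bounded function $f\ge0$ with $f(0)=c$ such that $\eta=-\frac\gamma kf'$ is continuous, takes values in $[0,1]$, has $\eta(0)=1$, and satisfies
$$f(\ell)+\chi\ell\eta(\ell)=\Psi(\ell,0). \tag{9}$$
The barrier is
$$g(a,b)=f(\ell),\qquad\text{where }\ell=\frac{ab}{a+b}\quad(\ell=0\text{ at the origin}).$$
For $a,b>0$, write $s=b/(a+b)$, $r=1-s$ and $q=sr\le\frac14$. Then $a=\ell/s$, $b=\ell/r$, $x=\eta s^2$ and $y=\eta r^2$, so $ax+by=\ell\eta$.

Let $\Sigma$ denote the sum of an expression and its image under $s\leftrightarrow r$. By (9), $M=\Psi(\ell,0)-\Sigma\,\Psi(\ell/s,\eta r^2)$. We shall prove
$$M\ge q^2\,\Psi(\ell,0)/20. \tag{10}$$

This gives (B1). To get (B2), suppose $M\to0$ and pass to a subsequence on which $s$ converges and $\ell$ converges in $[0,\infty]$. If $\ell\to\infty$, then $a,b\to\infty$. Otherwise, by symmetry, $s\to0$. Then $x\to0$, and either $y\to1$ (if $\ell\to0$) or $a\to\infty$. In each case both $\Pi$ terms tend to zero.

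**Lemma 4.** *Let $\sigma>0$, $\eta\in[0,1]$, and $\rho=(1-\eta r^2)/(1+\sigma r/s)$.*

*(a) If $(1-\eta)^2\le4.8\sigma$, then $\Sigma\rho^4\le1-q^2/10$.*

*(b) Put $\lambda=1/(1+2.5\sigma)$ and $\omega=2.5\lambda-1$. If $1-\eta\le6\sigma\lambda$, then $\Sigma\,\rho^4(1+\omega(1-\rho))\le1-q^2/20$.*

*Proof.* Suppose $(1-\eta)^2\le4\kappa\sigma$ with $0<\kappa\le1.2$. Put $B=1-r^2$ and $C=\kappa sr^3$, and let $P$ be the positive root of $P^2=BP+C$. Then $P\le1$, because $B+C\le1$. Also $\rho\le P$, because by the AM–GM inequality
$$P(1+\sigma r/s)-(1-\eta r^2)=C/P+P\sigma r/s-(1-\eta)r^2\ge0.$$
The other root is negative, so the power sums of the two roots give
$$P^4\le Q:=B^4+4B^2C+2C^2,\qquad P^3\ge B^3+3BC.$$
Consequently
$$P^4(1-P)=r^2P^4-CP^3\le Q':=r^2Q-C(B^3+3BC).$$
Expanding with the recursion $\Sigma r^{j+1}=\Sigma r^j-q\,\Sigma r^{j-1}$, we find $\Sigma Q=1-q^2F_1$ and $\Sigma Q'=q^2F_2$, where
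$$\begin{aligned}F_1&=4+8q-2q^2-4\kappa q(5-2q)-2\kappa^2(1-4q+2q^2),\\ F_2&=1+2q+17q^2-2q^3+\kappa q(15-58q+10q^2)+\kappa^2(2-18q+39q^2-10q^3).\end{aligned}$$

(a) For $\kappa=1.2$ we have $F_1=1.12(1-4q)+1.84q^2\ge0.115$ on $[0,\frac14]$.

(b) We may take $\kappa=9\sigma\lambda^2=3.6\lambda(1-\lambda)\le0.9$. If $\omega\le0$, the claim follows from (a). Otherwise $0<\omega\le1.5$, and $\rho^4(1+\omega(1-\rho))$ is increasing on $[0,1]$. It thus suffices to show that $F(q)=F_1-\omega F_2\ge0.05$ on $[0,\frac14]$. At the endpoints,
$$F(0)=4-\omega-64.8\lambda^3(1-\lambda)^2\ge2.5-64.8\cdot\tfrac{108}{3125}>0.26,$$
$$\begin{aligned}F(\tfrac14)&=\tfrac{47}8-\tfrac92\kappa-\tfrac14\kappa^2-\tfrac\omega{32}(81+9\kappa-7\kappa^2)\\&\ge\tfrac{47}8-4.725\kappa-\tfrac{21}8\omega=8.5-23.5725\lambda+17.01\lambda^2>0.33.\end{aligned}$$
Differentiating in $q$, we have $F_1''=-4+16\kappa-8\kappa^2\le4$ and $F_2''\ge31-116\kappa+78\kappa^2>-12.2$. So $F''<23$, and $F\ge0.26-23/128>0.05$ on the whole interval. ∎

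In cases P1 and P2 put $\sigma=\ell/(1+\ell)$. Then
$$z:=\frac{1-y}{1+a}=\rho(1-\sigma).$$

### 4.2 Case P1

Here $\Psi(a,y)=z^4=\rho^4\Psi(\ell,0)$. Take
$$f(\ell)=\int_0^12u\Big(\frac u{u+\ell}\Big)^4du,\qquad \eta(\ell)=\int_0^1\Big(\frac u{u+\ell}\Big)^5du.$$
Integrating the $u$-derivative of $u^6/(u+\ell)^4$ gives (9). By Lemma 4(a), it remains to prove $(1-\eta)^2\le4.8\sigma$.

The substitution $\xi=\ell/(u+\ell)$ gives $1-\eta=\frac\sigma{1-\sigma}I(\sigma)$, where
$$I(\sigma)=\int_\sigma^1\frac{1-(1-\xi)^5}{\xi^2}\,d\xi=5\log\frac1\sigma-\frac{77}{12}+10\sigma-5\sigma^2+\frac53\sigma^3-\frac14\sigma^4 .$$
So we need $E(\sigma):=2\sqrt{1.2}\,(1-\sigma)/\sqrt\sigma-I(\sigma)\ge0$ on $(0,1]$. We have $E(1)=0$ and
$$E'(\sigma)=\frac{1+\sigma}{\sigma^{3/2}}\big(K(\sigma)-\sqrt{1.2}\big),\qquad K(\sigma)=\frac{1-(1-\sigma)^5}{\sqrt\sigma\,(1+\sigma)}.$$
The function
$$\frac{\sigma K'}K=\frac5{\sum_{i=0}^4(1-\sigma)^{-i}}-\frac12-\frac\sigma{1+\sigma}$$
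is decreasing, and it is positive at $0.08$. So $K$ is unimodal and increases on $(0,0.08]$. Moreover,
$$K(0.07)<1.075<\sqrt{1.2}<1.116<K(0.08)<1.117.$$
Hence the only interior local minimum of $E$ is at some $\sigma_0\in(0.07,0.08)$. The function $E$ decreases on $(0,\sigma_0]$, and $E'<2$ on $[\sigma_0,0.08]$. Since $E(0.08)>7.126-6.981>0.14$, we get $E(\sigma_0)>0.12$. This proves (10).

### 4.3 Case P2

First let $m=5$. Then $\mathrm{Po}(5aW)$ is a sum of five independent geometric variables of mean $a$, which gives
$$\Psi(a,y)=2z^5+\frac{5z^4(1-z)}{1+a},\qquad\Psi(\ell,0)=(1-\sigma)^5(2+5\sigma).$$
Take $f=2(1+\ell)^{-5}$. Then $\eta=(1-\sigma)^6$, and (9) holds. Since $a\ge\ell$,
$$\frac{\Psi(a,y)}{\Psi(\ell,0)}\le\rho^4\,\frac{2\rho+5(1-\rho+\rho\sigma)}{2+5\sigma}=\rho^4\big(1+\omega(1-\rho)\big).$$
The hypothesis $1-\eta\le6\sigma\lambda$ of Lemma 4(b) is trivial for $\sigma\ge2/7$. For $\sigma<2/7$,
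$$(1+2.5\sigma)(1-\eta)\le(1+2.5\sigma)(6\sigma-15\sigma^2+20\sigma^3)=6\sigma-17.5\sigma^3+50\sigma^4\le6\sigma.$$
This proves (10).

For $m>5$, the mean of $m$ exponentials is the conditional expectation, given their sum, of the mean of the first five. By Jensen's inequality, $\Psi$ is no larger than for $m=5$. The same $g$ therefore has at least the same margin $M$, and (B1) and (B2) follow as before.

### 4.4 Case U1

Here $\chi=0$ and $\Psi(a,y)=e^{-3a}(1-y)^3$. Take $f=\eta=e^{-3\ell}$, and put $d=\ell r/s$. Then $\Psi(a,y)=\varrho^3\Psi(\ell,0)$, where
$$\varrho=(1-\eta r^2)e^{-d}\le(1-r^2+3qd)e^{-d}.$$
If $r\le\frac12$, then $3q\le1-r^2$, so $\varrho\le1-r^2$. If $r\ge\frac12$, the inequalities $\xi\le e^{\xi-1}$, $re^{1/r-2}\le\frac12$ and $sr^2\le\frac4{27}$ give
$$\varrho^3\le27q^3e^{1/r-2}\le\tfrac{27}2s^3r^2\le2s^2.$$
By symmetry assume $s\le\frac12$. Then $\Sigma\varrho^3\le2s^2+(1-s^2)^3\le1-s^2/4$, which proves (10).

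### 4.5 Case U2

Take $g=f(\lambda)$, where now $\lambda=4\min(a,b)$ and $f(\lambda)=2-\lambda+\int_0^\lambda v$. The function $v$ equals $0.4\sqrt\lambda$ on $[0,2]$, $0.7$ on $(2,3]$, $0.9$ on $(3,4]$, and $1$ afterwards.

By symmetry assume $a>b$. Then $x=0$, $y=1-v$, and $M\ge f(\lambda)-A(\lambda,v)$, where
$$A(\lambda,v)=\psi_4(\lambda,0)+\psi_4(\lambda,1-v)=e^{-\lambda}\big[2+\lambda+v^3(4+(\lambda-2)v)\big].$$
For $0<\lambda\le2$,
$$(2+\lambda)e^{-\lambda}-2+\lambda=(1-e^{-\lambda})\big(\lambda\coth\tfrac\lambda2-2\big)\le(1-e^{-\lambda})\tfrac{\lambda^2}6\le0.24(1-e^{-\lambda})\lambda^{3/2}.$$
In this range, therefore,
$$M\ge\big(\tfrac4{15}-0.24(1-e^{-\lambda})-0.256e^{-\lambda}\big)\lambda^{3/2}\ge0.01\lambda^{3/2}.$$

On $(2,3]$ and on $(3,4]$ the function $f-A$ is concave, so it suffices to check endpoints. We have $f(2)>0.754$, $f(3)>0.454$, and $f(\lambda)>0.354$ for $\lambda\ge4$. On the other hand,
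$$A(2,0.7)<0.728,\qquad A(3,0.7)\le A(3,0.9)<0.427,\qquad A\le12e^{-4}<0.22\ \text{ for }\lambda\ge4.$$
So $M\ge0.02$ for $\lambda>2$, and (B1) holds. If $M\to0$, then $\lambda\to0$ and $(x,y)\to(0,1)$, which gives (B2).

Barriers thus exist in all four cases.

## 5. Small sets expand

Let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. Call a graph on $[n]$ an *$\alpha$-expander* if $|N(A)|\ge c|A|$ whenever $|A|\le\alpha n$. Adding edges preserves this property.

**Lemma 5.** *For every $\delta>0$ there are $\alpha,\varepsilon_0>0$ such that, for large $n$, $G_{\varepsilon_0}$ is an $\alpha$-expander with probability at least $1-\delta$.*

*Proof.* We show that, outside one event of probability at most $\delta/2$, the probability that some set of size $s\le n/4$ fails to expand in $G_\varepsilon$ is at most
$$C\sqrt{s/n}\,\Big[C\big(\varepsilon+\sqrt{s/n}\big)\Big]^s. \tag{11}$$
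Constants $C$ may depend on $\delta$ and $m$, but not on $\varepsilon,s,n$. For small $\alpha$ and $\varepsilon_0$, the sum of (11) over $1\le s\le\alpha n$ is $o(1)$, which proves the lemma.

*Uniform attachment.* Here $k=c+2$. Fix disjoint sets $A,B$ of sizes $s$ and $cs-1$. Put $z=|A\cup B|$, $p_1=1$, and $p_v=\min(1,z/(v-1))$ for $v\ge2$. All edges sent by $v\in A$ land in $A\cup B$ with probability at most $p_v^{c+1}(\varepsilon+p_v)$. Independently, no vertex outside $A\cup B$ sends an edge to $A$ with probability at most
$$\exp\Big(-(c+1)\sum_{v\in A}\ \sum_{v<u\le n,\ u\notin A\cup B}\frac1{u-1}\Big)\le\prod_{v\in A}\Big(\frac{v+z}n\Big)^{c+1}.$$
We have $p_v(v+z)\le3z$ and $\sum_vp_v\le C\sqrt{sn}$. Summing over $A$ and $B$ gives at most
$$\binom n{cs-1}\Big(\frac{3z}n\Big)^{(c+1)s}\frac{(\varepsilon n+C\sqrt{sn})^s}{s!},$$
which is bounded by (11).

*Preferential attachment.* Here $k=c+3$. By the strong law and partial summation, almost surely
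$$\sum_{v\le z}W_vv^{-1/2}=O(z^{1/2}),\qquad\sum_{v>z}W_v^3v^{-3/2}=O(z^{-1/2}).$$
Split a finite set $B$ at $z=|B|$ and apply Hölder's inequality to the part above $z$. It follows that, for a large constant $C_0$, with probability at least $1-\delta/2$,
$$i/C_0\le\Gamma_i\le C_0i\ \text{ for all }i,\qquad\sum_{v\in B}w_v\le C_0\sqrt{|B|}\ \text{ for all finite }B. \tag{12}$$

Condition on the marks and on weights satisfying (12). Fix a set $A$ of size $s$ with $j$ marked vertices, and expose the $ks-j$ edges it sends one at a time. Call an edge a *repeat* if its head is in $A$ or is an earlier exposed head. By (12), an edge sent by $v$ is a repeat with conditional probability at most $p\sqrt{n/v}$, where $p=C\sqrt{s/n}$.

If $|N(A)|<cs$, there are at least $3s-j+1$ repeats. This has probability at most
$$2^{ks}p^{3s-j+1}\prod_{v\in A}(n/v)^{k/2}. \tag{13}$$

Let $A_0=\{v\in A:v\le n/2\}$. At least $n/4$ vertices $u>n/2$ lie outside $A$. Each sends an edge to $A_0$ with probability at least $\mu_n(A_0)$, independently of the others and of the edges sent by $A$. Let $\xi$ be the number that do so. Then $|N(A)|<cs$ also requires $\xi<cs$, and
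$$\mathbb P(\xi<cs)\le e^{cs}\,\mathbb Ee^{-\xi}\le e^{cs-n\mu_n(A_0)/8}\le e^{cs}\prod_{v\in A_0}\exp\big(-W_v\sqrt{n/v}/C\big). \tag{14}$$

Multiply the bounds (13) and (14), and average over all marks and all weights. We have $\mathbb E\,p^{s-j}\le(p+\varepsilon)^s$. Since $m\ge k$,
$$\mathbb E\exp\big(-W_v\sqrt{n/v}/C\big)=\Big(1+\frac{\sqrt{n/v}}{Cm}\Big)^{-m}\le C'(v/n)^{k/2}.$$
For $v\in A\setminus A_0$ we have $n/v\le2$. So the probability that (12) holds and $A$ fails to expand is at most $C^sp^{2s+1}(p+\varepsilon)^s$. Multiplying by $\binom ns\le(en/s)^s$ gives (11). ∎

## 6. Proof of Theorem 1, parts 1 and 3

A pair $uv$ is a *booster* for $G$ if $\operatorname{def}(G+uv)<\operatorname{def}(G)$. We use two standard facts [8, Lemma 6.3 and Corollary 6.7]. The second is due to Pósa [11].

- Suppose a graph has no perfect matching, and some maximum matching misses $v$. Let $B$ be the set of $u\neq v$ such that some maximum matching misses both $u$ and $v$. Then $|N(B)|<|B|$.
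- Suppose $v$ is an end of a longest path. Let $B$ be the set of other ends obtainable from this path by rotations fixing $v$. Then $|N(B)|<2|B|$.

It follows that *an $\alpha$-expander $G$ with $\operatorname{def}(G)>0$ has at least $\alpha^2n^2/2$ boosters.* Indeed, add all but one of the edges of a smallest completion of $G$. The result $G'$ is an $\alpha$-expander with $\operatorname{def}(G')=1$. The relevant fact gives a set $B$ of more than $\alpha n$ vertices. Applying it again to each vertex of $B$ shows that each lies in more than $\alpha n$ boosters of $G'$. Every booster of $G'$ is a booster of $G$.

Let $d(\varepsilon)=\mathbb E\operatorname{def}(G_\varepsilon)$. For a vertex $v$, let $G^v$ be $G_\varepsilon$ with all $k$ edges sent by $v$ present. Let $G^{v,i}$ be $G^v$ without the $i$th of these edges. Differentiating in $\varepsilon$, as in the Margulis–Russo formula, gives
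$$d'(\varepsilon)=\frac1k\sum_{v,i}\mathbb E\big[\operatorname{def}(G^{v,i})-\operatorname{def}(G^v)\big].$$
Given the weights, the $i$th edge of $v$ is independent of $G^{v,i}$, and it goes to $u<v$ with probability at least $\mu_n(u)$.

If $uv$ is a booster for $G_\varepsilon$, then it is a booster for some $G^{v,i}$. This is immediate if $v$ is marked. If $v$ is unmarked, the matching or cycle in a smallest completion of $G^v+uv$ uses $uv$ and at most one other edge at $v$. So for some $i$,
$$\operatorname{def}(G^{v,i}+uv)=\operatorname{def}(G^v+uv)<\operatorname{def}(G^v)\le\operatorname{def}(G^{v,i}).$$
Consequently
$$d'(\varepsilon)\ge\frac1k\,\mathbb E\sum_{u<v}\mu_n(u)\,\mathbf 1\{uv\text{ is a booster for }G_\varepsilon\}. \tag{15}$$

Fix $\delta>0$ and take $\alpha,\varepsilon_0$ from Lemma 5. Couple the graphs so that $G_{\varepsilon_0}\subseteq G_\varepsilon\subseteq G_0$ for $0\le\varepsilon\le\varepsilon_0$. A.a.s. $\mu_n(u)\ge W_u/(3n)$ for all $u\le n$. So for a small constant $\beta>0$, a.a.s. at most $\alpha^2n/4$ vertices have $\mu_n(u)<\beta/n$.

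Let $\mathcal B$ be the event that this last statement holds, that $G_{\varepsilon_0}$ is an $\alpha$-expander, and that $\operatorname{def}(G_0)>0$. On $\mathcal B$, each $G_\varepsilon$ with $\varepsilon\le\varepsilon_0$ has at least $\alpha^2n^2/4$ boosters whose older end has measure at least $\beta/n$. Integrating (15) gives
$$d(\varepsilon)\ge\frac{\alpha^2\beta}{4k}\,\varepsilon n\,\mathbb P(\mathcal B)\qquad(0<\varepsilon\le\varepsilon_0).$$
Divide by $\varepsilon n$, let $n\to\infty$, and then let $\varepsilon\to0$. Proposition 2 gives $\mathbb P(\mathcal B)\to0$. Hence $\limsup\mathbb P(\operatorname{def}(G_0)>0)\le\delta$ for every $\delta>0$. Since a Hamilton cycle contains a perfect matching, parts 1 and 3 follow. ∎

## 7. Proof of Theorem 1, part 2

We use an interpolation in the spirit of [7]. Take $m=k=3$ and $\varepsilon=0$, and let $\nu$ denote the matching number. Then $\nu(G_3^n)\le\nu(H_n)$. In this section expectations include the weights.

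Delete each vertex $v$ of $H_t$ independently with probability $1-e^{-\theta w_v}$, and call the remaining graph $H$. Let $D$ be the set of vertices of $H$ missed by some maximum matching of $H$. Put
$$F_t(\theta)=\mathbb E\big[|V(H)|-\nu(H)\big],\qquad x_t(\theta)=\mathbb E\,\mu_t(D).$$
Below, $o(1)$ terms tend to zero as $t\to\infty$, uniformly in $\theta$ and in $n>t$.

Deleting a vertex lowers $|V(H)|-\nu(H)$ by one if the vertex is in $D$, and otherwise leaves it unchanged. Since $S_t/\sqrt t\to1$ in $L^1$,
$$-F_t'(\theta)=\mathbb E[S_t\mu_t(D)]=\sqrt t\,\big(x_t(\theta)+o(1)\big). \tag{16}$$

A surviving new vertex raises $|V(H)|-\nu(H)$ by one if it has no neighbour in $D$, and otherwise leaves it unchanged. Put $a=\theta/(6\sqrt t)$. Then $e^{-\theta w_{t+1}}-e^{-3aW_{t+1}}\to0$ in $L^1$, uniformly in $\theta$, and $W_{t+1}$ is independent of $\mu_t(D)$. By Jensen's inequality,
$$F_{t+1}(\theta)-F_t(\theta)=\mathbb E\big[e^{-\theta w_{t+1}}(1-\mu_t(D))^3\big]\ge\Big(\frac{1-x_t(\theta)}{1+a}\Big)^3-o(1). \tag{17}$$

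Let $\xi$ be uniform on $[0,\sqrt n]$, and set
$$\theta_t=\frac{1.8(n-t+\xi)}{\sqrt n},\qquad\bar F_t=\mathbb E_\xi F_t(\theta_t),\qquad\bar x=\mathbb E_\xi\, x_t(\theta_{t+1}),\qquad u=\sqrt{t/n}.$$
Shifting $\xi$ by at most 1 changes its law by at most $n^{-1/2}$ in total variation. So (16) gives
$$\mathbb E_\xi\big[F_t(\theta_{t+1})-F_t(\theta_t)\big]=1.8u\bar x+o(1).$$
Also $\theta_{t+1}/(6\sqrt t)=\bar a+o(1)$, where $\bar a=0.3(1-u^2)/u$.

Put $\alpha=0.6u$ and $Q(u)=u+0.3(1-u^2)$, so that $\alpha(1+\bar a)=0.6Q(u)$. Apply (17), Jensen's inequality in $\xi$, and the bound $z^3-3bz\ge-2b^{3/2}$ for $z,b\ge0$. This gives
$$\bar F_{t+1}-\bar F_t\ge\Big(\frac{1-\bar x}{1+\bar a}\Big)^3+3\alpha\bar x-o(1)\ge1.8u-2\big(0.6\,Q(u)\big)^{3/2}-o(1).$$
Now sum over $t<n$. Since $F_n(0)\ge\bar F_n$ and $\bar F_1\ge0$,
$$\liminf_n\frac{F_n(0)}n\ge1.2-4(0.6)^{3/2}\int_0^1uQ^{3/2}\,du.$$
We have $\int_0^1uQ\,du=\frac{49}{120}$ and $\int_0^1uQ^2\,du=\frac{69}{200}$. By the Cauchy–Schwarz inequality, the right side is at least
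$$1.2-4\sqrt{0.216\cdot\tfrac{49}{120}\cdot\tfrac{69}{200}}=1.2-4\sqrt{0.030429}>0.5022.$$
Thus $\mathbb E\,\nu(G_3^n)\le0.4978n$ for large $n$.

Concentration follows as in [4]. Generate $G_1^{3n}$ by letting the head of edge $i$ copy a uniformly chosen one of the $2i-1$ edge ends already placed, including its own tail. These $3n$ choices are independent. Changing one choice only moves some edge heads from one vertex to one other vertex, so it changes $\nu(G_3^n)$ by at most 2. By the Azuma–Hoeffding inequality, $\nu(G_3^n)\le0.498n$ a.a.s. ∎
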